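\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\pd}{p^\dagger}
\newcommand{\bx}{\bar x}
\newcommand{\ux}{\underline x}
\newcommand{\uw}{\underline w}
\newcommand{\be}{\bar\eta}

\title{Trust, Oversight, and Abandonment:\\ The Markov Equilibria of a Dynamic Inspection Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal without commitment power approves an agent on the basis of his reputation for quality, which she can verify only at a cost. We determine all Markov perfect equilibrium outcomes of this game, introduced by \citet{AK25}, for all parameter values, with arbitrary distributions of inspection times and without refinements. The known classification is incomplete, and on an explicit open set of parameters none of its profiles is an equilibrium. On that set we find equilibria in which the principal inspects at random for a limited time, runs a last inspection lottery, and then abandons oversight. We also describe the continuum of schedules along which trust can be rebuilt after a failed inspection. An equilibrium always exists, and we give necessary and sufficient conditions for each type.
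\end{abstract}

\noindent Keywords: Inspections, Reputation, Markov perfect equilibrium\\
\noindent JEL: C73, D83

\section{Introduction}

A donor, a regulator, or a buyer who cannot commit will pay for an inspection only if she expects to gain from it. The party she oversees will maintain quality only if he expects to be inspected. Since a passed inspection removes the reason to inspect for a while, trust and oversight move in cycles. This paper asks which cycles are possible.

We work in the model of \citet{AK25}, henceforth AK. An agent invests privately in persistent quality. A principal approves him while his reputation is high enough, and she can pay to observe his quality. AK's main result, their Theorem 1, lists three Markov profiles. In the first, the agent never works. In the second, \emph{breakdown}, a period of blind trust is followed by inspections at a constant rate, and a failed inspection ends the relationship. In the third, \emph{recovery}, a failed inspection is followed by full effort and a scheduled inspection. The theorem asserts that one of the three is always an equilibrium, and that they exhaust the equilibrium outcomes under a robustness restriction. AK also impose regularity conditions on effort. They exclude \emph{lotteries}, in which the principal inspects on a given date with probability strictly between zero and one, and argue that this is without loss.

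\paragraph{Results.} Theorem \ref{thm:main} characterizes all Markov perfect equilibrium outcomes. It needs no restriction on parameters, no regularity of effort, no restriction on the distribution of inspection times, and no refinement. Its conditions are necessary and sufficient. Two kinds of behavior appear that are absent from AK's list.

The first is \emph{abandonment}. At intermediate inspection costs, the effort that keeps the principal willing to randomize is too low to stop trust from sinking to a level at which inspection no longer pays. Random oversight then has a deadline. At the deadline the principal inspects with a probability that just preserves the agent's incentives. If the lottery spares him, she never inspects again and the relationship fades out.

The second is a continuum of recovery schedules. The first inspection after a failure can take place at any reputation in a set made up of at most two intervals. It can be a lottery, and it can come after approval has already resumed. Recovery can even be sustained at costs at which the principal would never inspect an agent known to shirk.

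Theorem \ref{thm:count} shows that an equilibrium always exists and counts the outcomes. Apart from one knife-edge cost, at most three outcomes involve no recovery, and this bound is attained. Theorem \ref{thm:regular} returns to AK's restrictions. It shows that each of their types has at most one outcome, gives its exact range of existence, and identifies exactly the parameters for which no equilibrium satisfies the restrictions. That set has nonempty interior, so the existence claim in AK's Theorem 1 is false as stated. For a patient principal with much to gain from high quality, and an agent who values approval enough, the set covers almost the whole range of costs at which she would inspect a shirking agent.

Section \ref{sec:model} presents the model and Section \ref{sec:eq} the characterization. Section \ref{sec:count} treats existence and multiplicity, Section \ref{sec:regular} the role of lotteries, and Section \ref{sec:conc} concludes. Proofs are in the Appendix.

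\paragraph{Literature.} The closest paper is AK. From it we take the model, the effort level $\be$ that makes the principal indifferent, the hazard rate that makes the agent indifferent, and the three profiles above. We know of no later work that revisits its characterization, and our proofs do not rely on it. The quality technology and the value of quality are due to \citet{BM13}. \citet{MSV18} let the agent choose when quality is certified. \citet{Liu11} obtains reputation cycles when short-lived players buy information. \citet{AL26} construct an equilibrium with audits and no commitment in a model with fixed types.

With commitment, \citet{VMS20} express effort incentives through the discounted time to the next inspection, as we do, and find optimal policies that combine a mass point with a constant hazard rate; see also \citet{BK23}. \citet{AK24} study enforcement with transfers and without the Markov restriction. In our setting, the principal must be willing to run each lottery when its date arrives.

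Mass points combined with continuous randomization are familiar from wars of attrition \citep{HWW88}. \citet{DGM24} and \citet{CS24} study Markov equilibria of stopping games in which randomization need not be described by a hazard rate. To count equilibria we use Descartes' rule of signs for Laplace transforms \citep[Part V]{PS76}.

\section{Model}\label{sec:model}

\paragraph{Players, actions, and state dynamics.} Time is continuous. Quality $\theta_t\in\{0,1\}$ starts at $1$ and is redrawn at Poisson rate $\lambda$. The new draw is $1$ with probability equal to the agent's current hidden effort, a number in $[0,1]$. At each instant the principal decides whether to approve the agent and whether to inspect. An inspection publicly reveals $\theta_t$, and she has no other source of information. We choose the unit of time so that $\lambda=1$. For general $\lambda$, divide the parameters $r,H,L,u,c$ below by $\lambda$.

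\paragraph{Payoffs.} Both players discount at rate $r$. The agent receives flow $u$ while approved and pays flow cost $c$ per unit of effort. While approving, the principal receives flow $H$ if quality is high and $-L$ if it is low. Each inspection costs her $k$. The parameters $r,H,L,u,c,k$ are arbitrary positive numbers.

\paragraph{Reputation and Markov strategies.} The reputation $p$ is the public probability that quality is high. Let $v(p)=pH-(1-p)L$ and $\pd=L/(H+L)$. Approval does not affect the state, so it is myopic: $\alpha(p)=1$ if $p>\pd$ and $\alpha(p)=0$ otherwise, and the principal's flow payoff is $v(p)^+$. The tie-breaking rule at $\pd$ will play no role.

A \emph{Markov profile} has three components. The first is a Borel effort function $\eta\colon[0,1]\to[0,1]$. The second is the path $p_t=\varphi_t(p)$ that the reputation follows from $p$ in the absence of inspections. It satisfies
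\begin{equation}\label{eq:flow}
p_t=p+\int_0^t[\eta(p_s)-p_s]\de s,\qquad \varphi_{t+s}=\varphi_s\circ\varphi_t .
\end{equation}
The third is a law $F_p$ on $[0,\infty]$ for the waiting time $\tau$ until the next inspection. We require that, whenever $F_p([t,\infty])>0$, the law of $\tau-t$ given $\tau\ge t$ is $F_{\varphi_t(p)}$. There is a \emph{lottery} at $p$ if $0<F_p(\{0\})<1$. AK's strategies are special cases.

\paragraph{Equilibrium concept.} Given bounded value functions $V(p)$ and $U(p,\theta)$, write
\[
V_i=V(i),\quad U_i=U(i,i),\quad \Delta=V_1-V_0,\quad J=U_1-U_0,\quad \Phi(p)=V_0+p\Delta-k .
\]
Thus $\Phi(p)$ is the value of inspecting now. The profile is a (Markov perfect) \emph{equilibrium} if there are such value functions for which the following holds at every $p$ and $\theta$. First,
\begin{equation}\label{eq:V}
V(p)=\max_{t\in[0,\infty]}\Pi(t),\qquad \Pi(t)=\int_0^t e^{-rs}v(p_s)^+\de s+e^{-rt}\Phi(p_t),
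\end{equation}
and $F_p$ is concentrated on the maximizers. Second,
\begin{equation}\label{eq:U}
U(p,\theta)=\max_{\hat\eta}\ \E\Big[\int_0^\tau e^{-rt}\big(u\alpha(p_t)-c\hat\eta_t\big)\de t+e^{-r\tau}U_{\theta_\tau}\Big],
\end{equation}
and the effort plan $\hat\eta_t=\eta(p_t)$ attains the maximum. These are the usual recursive conditions, stated over one inspection cycle.

The \emph{outcome} consists of the laws $F_1$ and $F_0$, together with effort at almost every time before the next inspection has certainly occurred. Our necessity arguments use \eqref{eq:V} and \eqref{eq:U} only at $p\in\{0,1\}$. Our constructions satisfy them at every $p$.

\section{Equilibrium analysis}\label{sec:eq}

\subsection{The agent's problem: effort and the timing of inspections}

Fix an initial reputation and let $Q(t)=\P(\tau\ge t)$. Where $Q(t)>0$, the value of quality is
\[
D_t=J\,\E\big[e^{-(1+r)(\tau-t)}\mid\tau\ge t\big].
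\]
It depends on $t$ only through $p_t$, and it is left-continuous. On an interval without inspections it is proportional to $e^{(1+r)t}$. If the principal inspects at $t$ with conditional probability $m<1$, then $D_t=mJ+(1-m)D_{t+}$. If $m=1$, then $D_t=J$.

\begin{proposition}\label{pr:agent}
\begin{enumerate}[(a)]
\item An effort plan is optimal if and only if, for almost every $t$ with $Q(t)>0$, effort is $1$ when $D_t>c$ and $0$ when $D_t<c$.
\item Suppose $Q>0$ and $D=c$ almost everywhere on $(s_1,s_2)$. Then $j:=J/c>1$, and on $(s_1,s_2)$ inspections arrive at the constant hazard rate
\begin{equation}\label{eq:sigma}
\sigma=\frac{1+r}{j-1}.
\end{equation}
Moreover $D_{s_1+}=c$, and if $s_2<\infty$, then $Q(s_2)>0$ and $D_{s_2}=c$.
\end{enumerate}
\end{proposition}

Throughout, $j$ and $\sigma$ are linked by \eqref{eq:sigma}.

\subsection{The principal's problem: when to inspect}

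We will show that $\Delta>0$ in every equilibrium. Differentiating \eqref{eq:V} then gives, almost everywhere,
\begin{equation}\label{eq:dPi}
\Pi'(t)=\Delta e^{-rt}\big[\eta(p_t)-\be(p_t)\big],\qquad \be(p):=p+\frac{r\Phi(p)-v(p)^+}{\Delta}.
\end{equation}
The function $\be$ is concave, affine on each side of $\pd$, and strictly increasing on $[0,\pd]$. We say that the players \emph{mix} when effort is $\be(p)$ and inspections arrive at rate $\sigma$.

\paragraph{After a passed inspection.} If there is never any effort or inspection, the principal earns
\[
N(p)=\int_0^\infty e^{-rt}v(pe^{-t})^+\de t .
\]
This function is continuously differentiable, zero on $[0,\pd]$, and strictly convex on $[\pd,1]$. If she starts at $p=1$ and inspects a shirking agent at time $t$, she earns
\begin{equation}\label{eq:Pi0}
\Pi^0(t)=N(1)+e^{-rt}\big[\Phi(e^{-t})-N(e^{-t})\big].
\end{equation}
Given $V_0=w$, the equation $V_1=\max_t\Pi^0(t)$ has the unique solution
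\begin{equation}\label{eq:M}
M(w)=N(1)+\max_{p\in[0,1)}\frac{p^r\,[(1-p)w+pN(1)-k-N(p)]}{1-p^{1+r}} .
\end{equation}
Indeed, $V_1\ge\Pi^0(t)$ if and only if $V_1-N(1)$ is at least the maximand at $p=e^{-t}$, and the same is true of equality. The maximand tends to $-\infty$ as $p\to1$. It is affine in $(w,k)$, with slope in $w$ between $0$ and $1/(1+r)$. Hence $M$ is continuous, nondecreasing in $w$ and nonincreasing in $k$, and $\Delta(w):=M(w)-w$ is strictly decreasing. Objects are \emph{evaluated at $w$} when $V_0=w$ and $V_1=M(w)$.

Two cost thresholds matter. Let $k_B$ be the unique solution of $k=\pd M(0)$, and let
\begin{equation}\label{eq:kN}
k_N=\max_{p}\,[pN(1)-N(p)]=\frac Lr\bigg[1-\Big(\frac{\pd(1+r-(\pd)^r)}{r}\Big)^{r/(1+r)}\bigg].
\end{equation}
Let $I(x)=\int_0^{-\ln x}e^{-rt}(e^{-t}-x)\de t$.

\begin{proposition}\label{pr:top}
Evaluate all objects at some $w$ with $\Delta(w)>0$.
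\begin{enumerate}[(a)]
\item $\Pi^0$ has at most one finite maximizer. If it has one, write it as $-\ln\bx$. Then $\pd<\bx<1$, $B:=H+L-(1+r)\Delta>0$, and
\begin{equation}\label{eq:top}
BI(\bx)=k,\qquad B\bx=L+r(w-k),\qquad \be(p)=\frac B\Delta(\bx-p)\ \text{ on }[\pd,1].
\end{equation}
With $x^*:=B\bx/(B+\Delta)$, a point $p\in[\pd,1]$ satisfies $\be(p)\ge p$ if and only if $p\le x^*$.
\item Let $w=0$. Then $0<k_B<k_N$. The time $\infty$ maximizes $\Pi^0$ if and only if $k\ge k_N$, and a finite time does so if and only if $k\le k_N$. Moreover:
\begin{itemize}
\item if $k\le k_B$, then $x^*\ge\pd$ and $\Phi>N$ on $(\pd,\bx]$;
\item if $k_B<k<k_N$, then $x^*<\pd$, and there is $\hat x\in(\pd,\bx)$ such that $\Phi<N$ on $[0,\hat x)$ and $\Phi>N$ on $(\hat x,\bx]$;
\item if $k=k_N$, then $x^*<\pd$ and $\Phi\le N$, with equality only at $\bx$.
\end{itemize}
\end{enumerate}
\end{proposition}

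\paragraph{After a failed inspection.} Suppose the agent works fully until his reputation rises from $0$ to $z$, which takes time $-\ln(1-z)$. Meanwhile the principal earns $P(z)=\int_0^z(1-p)^{r-1}v(p)^+\de p$. Define $w(z)$ and $\uw(z)$ by
\begin{align}
w(z)&=P(z)+(1-z)^r\big[w(z)+z\Delta(w(z))-k\big],\label{eq:w}\\
\uw(z)&=P(z)+(1-z)^r\,v(z)^+/r.\notag
\end{align}
The first is her value at $0$ if she always inspects at $z$. It is well defined and continuous on $(0,1)$ because $\Delta(\cdot)$ is continuous and decreasing. The second is her value if the reputation stays at $z$ and she never inspects. Let
\[
Z=\big\{z\in(0,1):\ w(z)\ge\uw(z)\ \text{ and }\ w(z)\ge w(\xi)\text{ for all }\xi<z\big\}.
\]
This set does not depend on $u$ or $c$.

\begin{proposition}\label{pr:Z}
There is $\bar k\ge k_B$ such that $Z$ is nonempty if and only if $k\le\bar k$. The set $Z$ is a union of at most two compact intervals, and it meets $(0,\pd]$ if and only if $k\le k_B$. If $z\in Z$ and all objects are evaluated at $w(z)$, then $\Delta>0$, the cutoff $\bx$ exists, $x^*\ge\max\{z,\pd\}$, and $z\le\be(z)\le1$.
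\end{proposition}

\subsection{Equilibrium characterization}

Fix $z\in Z$ and $j>1$, and evaluate all objects at $w(z)$. A \emph{recovery schedule} prescribes the following play after a failed inspection. The agent works fully, without inspection, until his reputation reaches $z$. There the principal inspects with probability $m\in(0,1]$. A value $m<1$ is allowed only if $\be(z)>z$. If the lottery spares the agent, play continues as follows.
\begin{enumerate}[(a)]
\item If $\be\le1$ on $[z,x^*]$, the players mix until the next inspection. Set $d=1$.
\item Otherwise, let $\ux\in[z,\pd)$ be the point at which $\be$ crosses $1$ from below. Let $z'$ be the smallest root above $\ux$ of $\int_{\ux}^{z'}(1-p)^{r-1}(1-\be(p))\de p=0$. We require that $z'$ exist and that $z'\le x^*$. The players mix from $z$ to $\ux$. From $\ux$ to $z'$ there is a \emph{pause}, with full effort and no inspection. At $z'$ the principal inspects with probability $m'\in(0,1]$, where $m'=1$ if $z'=x^*$. Afterwards the players mix until the next inspection. Set
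\[
d=\Big(\frac{1-z'}{1-\ux}\Big)^{1+r}\big[1+m'(j-1)\big].
\]
We require $d\ge1$, with equality if $z<\ux$.
\end{enumerate}
Finally, every schedule must satisfy
\begin{equation}\label{eq:IC}
(1-z)^{1+r}\big[mj+(1-m)d\big]\ge1 ,
\end{equation}
where the term in $d$ is absent if $m=1$.

Write $y=\bx^r$, and let $\kappa(p)=[1-(\pd/p)^r]/r$ be the discounted duration of approval from $p\ge\pd$ without effort or inspection. Define
\[
\Psi(j)=\frac{j-\bx y}{\frac{1-y}{r}+\frac{y}{r+\sigma}},\qquad u_P=\frac{cr(1-\bx y)}{1-y}.
\]
The threshold $u_P$ is always evaluated at $w=0$.

\begin{theorem}[Equilibrium characterization]\label{thm:main}
The equilibrium outcomes are exactly the following. In each, a passed inspection is followed by no effort and no inspection while $p>\bx$. In $(i)$--$(iii)$, all objects are evaluated at $w=0$, and there is no effort, approval, or inspection after a failed inspection.
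\begin{enumerate}[$(i)$]
\item \emph{No effort.} The agent never works. Either $k>k_N$ and the principal never inspects, or $k\le k_N$ and she inspects with probability $m$ at $\bx$ and otherwise never. Here $m=1$ if $k<k_N$, $m\in[0,1]$ if $k=k_N$, and
\begin{equation}\label{eq:noeffort}
mu\Big[\frac{1-y}{r}+(1-m)y\kappa(\bx)\Big]\le c\,(1-m\bx y).
\end{equation}
For $m=1$, which means periodic inspections, this reads $u\le u_P$.

\item \emph{Breakdown.} We have $k\le k_B$. From $\bx$ on, the players mix until the next inspection, and $j>1$ solves $u=c\Psi(j)$.

\item \emph{Abandonment.} We have $k_B<k<k_N$. The players mix while the reputation falls from $\bx$ to $\hat x$, which takes time $W=\frac{\Delta}{B+\Delta}\ln\frac{\bx-x^*}{\hat x-x^*}$. At $\hat x$ the principal inspects with probability $1/j$. If she does not, there is no further effort or inspection. The number $j>1$ solves
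\begin{equation}\label{eq:aband}
c\,(j-\bx y)=u\bigg[\frac{1-y}{r}+y\,\frac{1-e^{-(r+\sigma)W}}{r+\sigma}+y\,e^{-(r+\sigma)W}\Big(1-\frac1j\Big)\kappa(\hat x)\bigg].
\end{equation}

\item \emph{Recovery.} All objects are evaluated at $w(z)$ for some $z\in Z$. After a passed inspection, the players mix from $\bx$ until the next inspection. After a failed inspection they follow a recovery schedule for $z$, with the same $j$. The waiting time $\tau$ and the path $p_t$ of this schedule satisfy
\begin{equation}\label{eq:rec}
\frac uc\,\E\int_0^\tau e^{-rt}\big(1-\alpha(p_t)\big)\de t=\big(\Psi(j)-1\big)\,\E\int_0^\tau e^{-rt}\de t+j\,\E\big[e^{-r\tau}(1-e^{-\tau})\big].
\end{equation}
\end{enumerate}
The principal's initial payoff is $M(0)$ in $(i)$--$(iii)$ and $M(w(z))$ in $(iv)$.
\end{theorem}

The payoff $M(0)$ is what the principal would earn against an agent who never works. Without recovery she therefore gains nothing from his effort. With recovery she earns at least $M(0)$, and since $w$ is nondecreasing on $Z$, she weakly prefers equilibria in which the first inspection after a failure comes later.

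\subsection{Proof outline}

The Markov property makes both reputation paths monotone. On the path from $1$, effort is below one, so $D\le c$. On a rising path from $0$, effort is positive, so $D\ge c$. Everything else follows from these two inequalities and from \eqref{eq:dPi}.

\paragraph{Falling trust.} A gap in oversight makes the agent shirk, and the principal would then not wait for the gap to end. So once inspections start, they continue without interruption until they stop for good. The players mix in the meantime, and the reputation drifts toward $x^*$. If $x^*\ge\pd$, this goes on forever. If $x^*<\pd$, the reputation would enter a region in which $\Phi<N$, so oversight must stop at $\hat x$. The value of quality must then drop from $c$ to $0$. It cannot do so gradually, because the agent would shirk and the principal would prefer to inspect at once. The drop requires a lottery with probability $c/J$.

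\paragraph{Rising trust.} Here the agent works fully before the first inspection, so that $D>c$ when it arrives. A lottery can bring $D$ down to $c$, after which he is willing to reduce effort to $\be$. This drop in effort makes the principal willing to inspect earlier than she would against continued full effort. The date of the first inspection is therefore not pinned down. The only complication is the region where $\be>1$, in which mixing is infeasible. It must be crossed in a single pause.

\section{Existence and multiplicity}\label{sec:count}

For $z\in Z$, write $q=1-z$, evaluate $\Psi$ at $w(z)$, and define
\[
u_R(z)=c\,\frac{(1-q^r)\big[\Psi(q^{-(1+r)})-1\big]+rz/q}{1-(1-\min\{z,\pd\})^r}.
\]

\begin{theorem}[Existence and multiplicity]\label{thm:count}
An equilibrium exists for all parameter values.
\begin{enumerate}[$(i)$]
\item If $k\le k_B$, there is exactly one equilibrium outcome without recovery. It is periodic if $u\le u_P$, and it is breakdown if $u>u_P$. If $k>k_N$, there is again exactly one.
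\item If $k_B<k<k_N$, there are at least one and at most three equilibrium outcomes without recovery. There is exactly one if $(1+r)\kappa(\hat x)\le1$, and there are three for some parameters. If $u>u_P$, all of them are abandonment outcomes.
\item Let $z\in Z$. A recovery equilibrium with a certain inspection at $z$ exists if and only if $u\ge u_R(z)$, and its outcome is then unique. The values of $u$ for which some recovery schedule for $z$ is played in equilibrium form a half-line. If $k\le k_N$, this half-line lies in $(u_P,\infty)$.
\end{enumerate}
\end{theorem}

Part $(i)$ shows that periodic and breakdown equilibria never coexist, which corrects Theorem 2 of AK. Their argument for an overlap uses the condition $J>c$, whereas mixing at a finite rate requires $J=c+(1+r)c/\sigma$.

AK's observation that cheaper oversight can destroy effort remains valid, and we can delimit it. The ratio $u_P/[(1+r)c]$ is the average of $e^{-t}$ over $[0,-\ln\bx]$ with weights $e^{-rt}$. Hence $u_P$ is increasing in $\bx$, and
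\begin{equation}\label{eq:uP}
u_P<(1+r)c .
\end{equation}
By \eqref{eq:top}, $k=L/(r+\bx/I(\bx))$ at $w=0$, so $\bx$ and $u_P$ rise as $k$ falls. When $k\le k_B$ and $u_P$ rises past $u$, the periodic outcome becomes the only equilibrium outcome. This cannot happen if $u\ge(1+r)c$.

\begin{remark}\label{rem:kbar}
If $L$ is small relative to $H$, then $\bar k>k_N$. For $k\in(k_N,\bar k]$ and large $u$, there are thus recovery equilibria although the principal would never inspect an agent known to shirk. The proof follows that of Proposition \ref{pr:Z}.
\end{remark}

\section{The role of lotteries}\label{sec:regular}

Call an equilibrium \emph{regular} if it satisfies AK's three restrictions:
\begin{enumerate}[(1)]
\item There are no lotteries.
\item Effort is Lipschitz between finitely many cutoffs. At a cutoff with $\eta(p)\ne p$, it is continuous from the side toward which the reputation moves.
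\item At every reputation on the paths $\varphi_t(0)$ and $\varphi_t(1)$, effort is $1$ if $D>c$ and $0$ if $D<c$, even if that reputation is inspected for certain.
\end{enumerate}
For $z\in(0,\pd]$ and $q=1-z$, let
\[
a(z)=z-\frac{q(1-q^r)}{r},\qquad \tilde w(z)=\frac{k\,q^{1+r}}{r\,a(z)},\qquad G(z)=\Delta(\tilde w(z))-\frac{k}{a(z)} .
\]

\begin{theorem}[Regular equilibria]\label{thm:regular}
There is a unique cost $k_R$ at which $G(\pd)=0$, and $0<k_R<k_B$. The function $G$ has a root $z_R\in(0,\pd]$ if and only if $k\le k_R$. This root is unique and belongs to $Z$. The outcomes of regular equilibria are exactly the following:
\begin{itemize}
\item the no-effort outcomes without a lottery;
\item the breakdown outcome, if $k\le k_B$ and $u>u_P$;
\item the recovery outcome with a certain inspection at $z_R$, if $k\le k_R$ and $u\ge u_R(z_R)$.
\end{itemize}
In particular, no regular equilibrium exists if and only if $k_B<k<k_N$ and $u>u_P$.
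\end{theorem}

On this set of parameters, none of the profiles in AK's Theorem 1 is an equilibrium. The difficulty lies in their verification that the inspection region always extends below $\pd$. From $(1+r)pV_1>rk$ they infer $\Phi(p)>k/(1+r)$, but the inequality gives only $\Phi(p)>-k/(1+r)$. In fact $\Phi(\pd)<0$ whenever $k>k_B$.

The set can be large. Since $v(p)^+\le pH$, we have $M(0)\le H/(1+r)$ and so $k_B<L/(1+r)$. By \eqref{eq:kN}, $k_N\to L/r$ as $H\to\infty$. In the original time units, the interval $(k_B,k_N)$ thus covers, in the limit, at least a fraction $\lambda/(r+\lambda)$ of $(0,k_N)$.

\begin{example}
Let $r=H=L=1$, so that $\pd=1/2$ and $N(p)=(p-\frac12)^2/p$ for $p\ge\frac12$. Then $k_B=(5-2\sqrt2)/17\approx0.1277$ and $k_N=1-\sqrt3/2\approx0.1340$. Take $k=25/193\approx0.1295$ and any $u>2c$, which satisfies AK's standing assumption. Then
\[
\bx=\frac7{12},\qquad M(0)=\frac{49}{193},\qquad x^*=\frac{168}{337},\qquad \hat x=\frac{14-\sqrt3}{24},\qquad u_P=\frac{19}{12}c .
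\]
Never inspecting fails because $M(0)>N(1)=1/4$. Periodic inspection fails because $u>u_P$. Breakdown fails because $x^*<\pd$. Recovery with an inspection below $\pd$ fails because $\pd M(0)<k$. Since $2\kappa(\hat x)<1$, there is exactly one abandonment outcome.
\end{example}

\begin{remark}\label{rem:cont}
Restriction (3) is aimed at equilibria that rely on what the agent would do after a certain inspection is skipped. The multiplicity of recovery outcomes does not depend on such threats. If $k_R<k<k_B$, there is no regular recovery equilibrium. Yet $\pd\in Z$, and for $u>u_R(\pd)$ there is a continuum of recovery outcomes in which no inspection is ever certain. The proof follows that of Theorem \ref{thm:regular}.
\end{remark}

\section{Conclusion}\label{sec:conc}

We have determined every Markov equilibrium outcome of the trust and oversight game. Inspection lotteries are needed for existence, and they enlarge the set of ways in which trust can be rebuilt. A relationship can end without any failed inspection, because the principal, after a spell of active oversight, stops finding it worthwhile to look. She gains from the agent's effort only if a failure can be followed by recovery. We have kept the restriction to strategies that depend on the reputation alone. The equilibria without this restriction, and those of AK's extension with self-disclosure, remain to be classified.

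\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{pr:agent}}

Under any effort plan, $\P(\theta_t=1)=\theta e^{-t}+\int_0^te^{-(t-s)}\E[\hat\eta_s]\de s$, and $\tau$ is independent of quality. By Fubini's theorem, the objective in \eqref{eq:U} equals
\begin{equation}\label{eq:obj}
u\,\E\int_0^\tau e^{-rt}\alpha(p_t)\de t+U_0\,\E[e^{-r\tau}]+\theta D_0+\int_0^\infty e^{-rt}Q(t)(D_t-c)\,\E[\hat\eta_t]\de t .
\end{equation}
This proves (a), whether or not the agent observes quality.

For (b), let $R(t)=\E[e^{-(1+r)\tau};\tau\ge t]$. By left-continuity, $JR(t)=ce^{-(1+r)t}Q(t)$ at every finite $t\in(s_1,s_2]$. Since $\de R=e^{-(1+r)t}\de Q$, we obtain $(J-c)\de Q=-(1+r)cQ\de t$ on $(s_1,s_2)$. As $Q$ is positive and nonincreasing, $J>c$ and $Q$ decays exponentially at rate $\sigma$. The claims about $s_2$ follow from left-continuity. \qed

\subsection{Proof of Proposition \ref{pr:top}}

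(a) Let $T$ be a finite maximizer and $\bx=e^{-T}$. We have $T>0$ because $\Pi^0(0)=V_1-k$. By \eqref{eq:dPi}, the derivative of $\Pi^0$ is $-\Delta e^{-rt}\be(e^{-t})$, so $\be(\bx)=0$. If $\bx\le\pd$, then $\be<0$ below $\bx$ and $\Pi^0$ increases after $T$, which is impossible. So $\bx>\pd$.

On $[\pd,1]$ we have $\Delta\be(p)=L+r(w-k)-Bp$. This gives the last two equations in \eqref{eq:top}. Then $k=\Pi^0(T)-\Pi^0(0)=BI(\bx)$, so $B>0$. Hence $\be$ has only one root in $[\pd,1]$, and $T$ is unique. The claim about $x^*$ is immediate.

(b) The concave function $pN(1)-N(p)$ has positive slope at $\pd$ and vanishes at $1$. So $k_N>\pd N(1)$. For $p\ge\pd$,
\[
N'(p)=\frac{H+L}{1+r}\big[1-(\pd/p)^{1+r}\big],\qquad pN'(p)-N(p)=L\kappa(p),\qquad N(1)=(H+L)I(\pd).
\]
The maximizer $x_N$ solves $N'(x_N)=N(1)$, that is,
\begin{equation}\label{eq:xN}
(\pd/x_N)^{1+r}=\pd\big(1+r-(\pd)^r\big)/r .
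\end{equation}
This gives the formula in \eqref{eq:kN}.

The claims about the maximizers of $\Pi^0$ follow from the sign of the numerator in \eqref{eq:M}. For $k\ge k_N$ we have $\pd M(0)=\pd N(1)<k$, so $k_B<k_N$. Also $k_B\ge\pd N(1)>0$. Now let $k\le k_N$. The inequalities $k\le k_B$, $\Phi(\pd)\ge0$, $\be(\pd)\ge\pd$ and $x^*\ge\pd$ are equivalent. The function $\Phi-N$ is concave, and strictly so on $[\pd,1]$. If $k<k_N$, it is positive at $\bx$ by \eqref{eq:Pi0}. If $k=k_N$, its maximum is zero and is attained at $\bx=x_N$. The three cases follow. \qed

\subsection{Proof of Proposition \ref{pr:Z}}

\paragraph{Step 1: a reformulation.} Define
\begin{align*}
\Theta_w(\xi)&=P(\xi)+(1-\xi)^r\big[w+\xi\Delta(w)-k\big]-w,\\
\Lambda(z)&=\uw(z)+z\Delta(\uw(z))-k-v(z)^+/r .
\end{align*}
The function $\Theta_w(\xi)$ is strictly decreasing in $w$, so it has the sign of $w(\xi)-w$. Since $\Theta_{\uw(z)}(z)=(1-z)^r\Lambda(z)$, the set $Z^0=\{z:w(z)\ge\uw(z)\}$ equals $\{\Lambda\ge0\}$.

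We have $\Lambda(0)=-k$. Also $\Lambda(1)\le-k$, because $M(w)\le H/r$ for $w\le H/r$. So $Z^0$ is a compact subset of $(0,1)$. On $[0,\pd]$ we have $\Lambda(z)=zM(0)-k$, so $Z^0$ meets $(0,\pd]$ if and only if $k\le k_B$. Finally, $\Lambda$ is continuous in $(z,k)$ and falls at least one for one with $k$. Hence $Z^0\neq\emptyset$ if and only if $k\le\bar k$, where $\bar k\ge k_B$ is the unique cost at which $\max_z\Lambda(z)=0$.

\paragraph{Step 2: consequences of $z\in Z^0$.} Let $\mathcal W=\{w:\Delta(w)>0,\ M(w)>N(1)\}$. This is an open interval on which $\bx$ exists. Take $z\in Z^0$ and evaluate at either $w=w(z)$ or $w=\uw(z)$. In both cases $\Phi(z)\ge v(z)^+/r$.

Since $P(z)\le[1-(1-z)^r]v(z)^+/r$, in both cases $w\le\Phi(z)$. That is, $z\Delta\ge k$, so $\Delta>0$ and $\be(z)\ge z$. If $z>\pd$, then $\Phi(z)\ge v(z)/r>N(z)$. If $z\le\pd$, then $\Phi(\pd)\ge0$ and $N'(\pd)=0$, so $\Phi>N$ just above $\pd$. Either way $w\in\mathcal W$ by \eqref{eq:Pi0}, and $x^*\ge\max\{z,\pd\}$ by Proposition \ref{pr:top}(a).

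\paragraph{Step 3: $Z^0$ is an interval.} We first show that $x^*$ is increasing and concave in $w\in\mathcal W$. Write $x=\bx$ and $y=x^r$. Direct computation gives
\[
\frac{\de I}{\de x}=-\frac{1-y}{r},\qquad I-x\frac{\de I}{\de x}=\frac{1-xy}{1+r},\qquad I\le\frac{(1-x)(1-xy)}{1+r},
\]
where the bound follows from $e^{-t}-x\le(1-x)e^{-t}$. By \eqref{eq:top}, $B=k/I(x)$ and $kx/I(x)=L+r(w-k)$. So $x$ is smooth in $w$. With primes denoting derivatives in $w$,
\[
x'=\frac{r(1+r)I}{B(1-xy)},\qquad \delta:=-\Delta'=\frac{1-y}{1-xy},\qquad \delta'=-\frac{r^2(1+r)^2I^2y}{Bx(1-xy)^3}.
\]
Let $h=B+\Delta=H+L-r\Delta$, so that $h'=r\delta$ and $hx^*=Bx=L+r(w-k)$. Differentiating the last identity twice gives $h(x^*)'=r(1-x^*\delta)>0$ and
\[
\frac{h^2(x^*)''}{r^2}=\frac{r(1+r)^2I^2y}{(1-xy)^3}-2\delta(1-x^*\delta).
\]
Use the bound on $I$ and $1-x^*\delta>1-x\delta=(1-x)/(1-xy)$. The right side is then at most
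\[
\frac{1-x}{(1-xy)^2}\big[ry(1-x)(1-xy)-2(1-y)\big].
\]
This is negative because $x^{-r}-1\ge r(1-x)$.

On $[\pd,1]$, the function $\uw$ is increasing and concave, with derivative $(H+L)(1-z)^r/r$. Let $\pd\le z_1<z_2$ lie in $Z^0$. By Step 2, $\uw$ maps $[z_1,z_2]$ into $\mathcal W$. On this interval, $z\in Z^0$ if and only if $x^*(\uw(z))-z\ge0$. The left side is concave, so $[z_1,z_2]\subset Z^0$. Since $\Lambda$ is increasing on $[0,\pd]$, the set $Z^0$ is an interval.

\paragraph{Step 4: the set $Z$.} For $w\in\mathcal W$,
\begin{equation}\label{eq:dTheta}
\frac{\de}{\de\xi}\Theta_w(\xi)=\Delta(1-\xi)^{r-1}\big(1-\be(\xi)\big).
\end{equation}
Thus $\Theta_w$ is strictly quasiconcave on $(0,\pd]$ and strictly quasiconvex on $[\pd,1)$. A point $z\in Z^0$ lies in $Z$ if and only if $\Theta_{w(z)}\le0$ on $(0,z]$. This forces $\be(z)\le1$. By quasiconvexity, it is equivalent to $w(z)\ge w(\xi)$ for all $\xi\le\min\{z,\pd\}$.

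The smallest point of $Z^0$ lies in $Z$. Indeed, $w\ge0$ there, while $w(\xi)<\uw(\xi)=0$ at all smaller $\xi\le\pd$. So $Z$ is nonempty, or meets $(0,\pd]$, exactly when $Z^0$ does.

Now let $z\in Z$ and $z_1\in Z^0$. If $z_1<z\le\pd$, then $\Theta_{w(z_1)}$ is zero at $z_1$ and nonnegative at $z$. It is therefore negative below $z_1$, and $z_1\in Z$. If $\pd<z<z_1$, then $\Theta_{w(z)}$ is nonpositive at $\pd$ and zero at $z$. It is therefore positive at $z_1$, so $w(z_1)>w(z)$ and $z_1\in Z$. Hence $Z\cap(0,\pd]$ and $Z\cap(\pd,1)$ are intervals. Since $w(\cdot)$ is continuous, $Z$ is compact. \qed

\paragraph{Proof of Remark \ref{rem:kbar}.} For all $k$ we have $\Lambda(z)+k\ge zN(1)-[1-(1-z)^{1+r}]v(z)^+/r$. As $L\to0$, the right side tends to $zH\big[\frac1{1+r}-\frac{1-(1-z)^{1+r}}{r}\big]$, which is positive for small $z$. So $\bar k$ stays away from zero, while $k_N<L/r\to0$. \qed

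\subsection{Proof of Theorem \ref{thm:main}}

Steps 1--5 prove necessity and Step 6 proves sufficiency. The function $\Pi$ is continuous on $[0,\infty]$, so its set of maximizers $\Gamma$ is closed and contains the support of $F_p$. At $p\in\{0,1\}$ we have $\Pi(0)=V(p)-k$, so $0\notin\Gamma$.

\paragraph{Step 1: paths are monotone, and $\Delta>0$.} Suppose $p_s=p_t$ with $s<t$. By \eqref{eq:flow}, the path is periodic from $s$ on. Suppose it exceeds some level $\xi>p_s$ within $[s,t]$. Then it has an excursion above $\xi$ that starts and ends at $\xi$. This excursion repeats forever, which contradicts $p_t<\xi$. Levels below $p_s$ are treated in the same way. Thus every path is strictly monotone until it becomes constant.

In particular, $\varphi_t(1)$ is nonincreasing and $\varphi_t(0)$ is nondecreasing. A point on both paths has a future that is both nonincreasing and nondecreasing, so it is a rest point. Hence
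\begin{equation}\label{eq:order}
\sup_t\varphi_t(0)\le\inf_t\varphi_t(1).
\end{equation}

Suppose $\Delta\le0$, so that $\Phi\le V_0-k$. Let $S>0$ be optimal at $p=0$. Then $(1-e^{-rS})V_0\le\int_0^Se^{-rt}v(\varphi_t(0))^+\de t$. Put $\omega=v(\inf_t\varphi_t(1))^+$. By \eqref{eq:order}, the flow $v(\varphi_t(0))^+$ is at most $\omega$, and it is zero for small $t$. If $\omega>0$, then $V_0<\omega/r\le V_1$. If $\omega=0$, then $V_0\le0<N(1)\le V_1$. Both contradict $\Delta\le0$.

\paragraph{Step 2: blind trust.} Let $p_t=\varphi_t(1)$, and let $T\in(0,\infty]$ be the smallest point in the support of $F_1$. Suppose $T<\infty$ and $D_T>c$. Then effort is $1$ just before $T$. As the path is nonincreasing, it equals $1$ there, and so it is constant. Then $V_1\ge H/r$, and $\Pi(T)=(1-e^{-rT})H/r+e^{-rT}(V_1-k)<V_1$, a contradiction. So $D_T\le c$ or $T=\infty$. In both cases $D<c$ and effort is zero on $[0,T)$.

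It follows that $p_t<1$ for $t>0$, so $\eta(p_t)\le p_t<1$ almost everywhere. By Proposition \ref{pr:agent}(a) and left-continuity,
\begin{equation}\label{eq:Dle}
D_t\le c\quad\text{whenever }Q(t)>0 .
\end{equation}
Since $p_t\ge e^{-t}$ and $\Delta>0$, we have $\Pi\ge\Pi^0$, with equality at $T$. Hence $V_1=M(V_0)$, and $T$ maximizes $\Pi^0$. If $T<\infty$, then $p_T=\bx$.

\paragraph{Step 3: oversight after a passed inspection.} Let $T<\infty$, and let $T'\in[T,\infty]$ be the supremum of the finite points in the support of $F_1$. We claim that $(T,T')\subset\Gamma$.

Otherwise let $(s_1,s_2)$ be a component of $(T,T')\setminus\Gamma$. Then $s_2$ is finite and lies in $\Gamma$. There are no inspections on $(s_1,s_2)$, so \eqref{eq:Dle} gives $D<c$ and zero effort there. Since $\Pi$ climbs back to its maximum, \eqref{eq:dPi} gives $\be(p_t)<0$ for some $t\in(s_1,s_2)$. As $p_t\le\bx$, this reputation lies below $\pd$, and $\be$ is negative at all lower reputations. Then $\Pi$ is strictly increasing after $t$, which contradicts $s_2\in\Gamma$.

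Thus $\Pi$ is constant on $(T,T')$, and effort there is $\be(p_t)$. While the path stays above $\pd$,
\begin{equation}\label{eq:path}
p_t=x^*+(\bx-x^*)e^{-(1+B/\Delta)(t-T)} .
\end{equation}
For finite $t\in[T,T']$, the inequality $\Pi(t)\ge\Pi(\infty)$ gives $\Phi(p_t)\ge N(p_t)\ge0$. If $x^*<\pd$, then $\Phi(\pd)<0$. So the path cannot reach $\pd$ by time $T'$, and $T'<\infty$. If $x^*\ge\pd$, the path \eqref{eq:path} never reaches $\pd$. In both cases $p_t>\pd$ and effort is interior on $(T,T')$.

If $T'>T$, Proposition \ref{pr:agent}(b) shows that $J>c$ and that the players mix on $(T,T')$. There is no mass point at $T$, because $D_T\le c=D_{T+}$. If $T'<\infty$, let $m$ be the conditional probability of an inspection at $T'$, so that $D_{T'}=mJ$. Four cases remain:
\begin{enumerate}[(A)]
\item $T=\infty$.
\item $T'=T<\infty$, with $m>0$ and $mJ\le c$.
\item $T<T'<\infty$, with mixing on $(T,T')$ and $m=c/J<1$, because $D_{T'}=c$.
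\item $T<T'=\infty$, with mixing forever and $x^*\ge\pd$.
\end{enumerate}
In case (C), and in case (B) with $m<1$, there is no effort after $T'$, and both $T'$ and $\infty$ lie in $\Gamma$. Therefore
\begin{equation}\label{eq:PhiN}
\Phi(p_{T'})=N(p_{T'}).
\end{equation}
In these cases, and in case (A), the path tends to $0$. By \eqref{eq:order}, $\varphi_t(0)$ is then constant.

By \eqref{eq:Dle}, zero effort is always optimal after a passed inspection. With $\ell=\E\int_0^\tau e^{-rt}\alpha(p_t)\de t$, formula \eqref{eq:obj} gives
\begin{equation}\label{eq:U1}
U_1=u\ell+U_0\,\E[e^{-r\tau}]+D_0 .
\end{equation}
In cases (C) and (D), $D_0=c\bx y$. In case (D), $\ell=\frac{1-y}r+\frac y{r+\sigma}$ and $\E[e^{-r\tau}]=1-r\ell$, so \eqref{eq:U1} becomes
\begin{equation}\label{eq:U1D}
u-rU_0=c\Psi(j).
\end{equation}

\paragraph{Step 4: the path from $0$ is constant.} Then $V_0=0$, the principal never inspects at $0$, and $U_0=0$. We apply Proposition \ref{pr:top}(b).

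Case (A) requires $k\ge k_N$. Case (B) requires $k\le k_N$, and by \eqref{eq:PhiN} it requires $k=k_N$ if $m<1$. In case (B), $\ell=\frac{1-y}r+(1-m)y\kappa(\bx)$ and $D_0=m\bx yJ$. By \eqref{eq:U1}, the condition $mJ\le c$ is \eqref{eq:noeffort}. These two cases give class $(i)$.

Case (D) requires $k\le k_B$, and \eqref{eq:U1D} gives class $(ii)$.

In case (C), equation \eqref{eq:PhiN} holds at a point of $(\pd,\bx)$. This forces $k_B<k<k_N$ and $p_{T'}=\hat x$. By \eqref{eq:path}, $T'-T=W$, and \eqref{eq:U1} becomes \eqref{eq:aband}. This is class $(iii)$.

\paragraph{Step 5: the path from $0$ is not constant.} Now let $p_t=\varphi_t(0)$. Let $S>0$ and $\bar S$ be the smallest and largest points in the support of $F_0$. For almost every $t>0$ we have $\eta(p_t)\ge p_t>0$. Hence $D\ge c$ on $(0,\bar S)$. There is no mass at $\infty$, since $D_t$ would otherwise tend to zero. On $[0,S]$ the function $D$ is strictly increasing with $D_0\ge c$. So effort is $1$ on $(0,S)$, and $J\ge D_S>c$. This excludes case (B) with $m=1$. By Step 3 we are in case (D), and \eqref{eq:order} gives $p_t\le x^*$.

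Put $z=p_S$. Then $V_0=\Pi(S)$ and $V_1=M(V_0)$ give $V_0=w(z)$. For $t<S$ we have $\Theta_{V_0}(p_t)=\Pi(t)-V_0\le0$, so $w(p_t)\le w(z)$. As the path is nondecreasing, $V_0\ge\Pi(\infty)\ge\uw(z)$. Hence $z\in Z$. If $\bar S=S$, the schedule has $m=1$. Suppose from now on that $\bar S>S$.

\emph{Pauses.} Let $(s_1,s_2)$ be a component of $(S,\bar S)\setminus\Gamma$. Both endpoints are finite and lie in $\Gamma$. On this interval $D$ is strictly increasing and at least $c$, so effort is $1$. Since $\Pi$ falls below its maximum, $\be(p_t)>1$ at times arbitrarily close to $s_1$. We cannot have $\be(p_{s_1})>1$, because $\Pi$ would then be strictly decreasing just before $s_1$. Thus $p_{s_1}=\ux$, and we are in case (b) of the definition of a schedule. Since $s_2$ is the first time at which $\Pi$ returns to its maximum, $p_{s_2}=z'$. The path passes $\ux$ only once, so there is at most one pause.

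\emph{Mixing spells.} Apart from the pause and its endpoints, $(S,\bar S)$ consists of at most two open intervals on which $\Pi$ is constant. On each, effort is $\be(p_t)$. It equals $1$ only at isolated times, because $\be=1$ at no more than two reputations and the drift is positive there. So effort is interior almost everywhere, and the players mix by Proposition \ref{pr:agent}(b).

Suppose such a spell ends at a finite time $t$. Then $D_t=c<J$, so $t\neq\bar S$, and $t$ must be the start of the pause. Since $D_{t+}\ge c$, there is no mass point at $t$, and $D_{t+}=c$.

A spell begins at some $t\in\{S,s_2\}$, where $D_t>c=D_{t+}$. So there is a lottery at $t$. As $D$ depends only on the reputation, the path cannot be constant after $t$. Hence $\be(p_t)>p_t$. For $t=s_2$ this says that $z'<x^*$ when $m'<1$. If instead the pause begins at $S$, then $S$ is an isolated point of the support and so a mass point, and $\be(z)=1>z$.

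If there is no pause, the players mix forever and the path rises to $x^*$. Feasibility of effort then requires $\be\le1$ on $[z,x^*]$, which is case (a).

We have shown that play has the form of a recovery schedule. In case (b), $D_{s_1+}=cd$. So $d\ge1$, with equality if a mixing spell precedes the pause, that is, if $z<\ux$. In both cases $D_{S+}=cd$, and $D_0\ge c$ is \eqref{eq:IC}.

Since $D\ge c$, full effort is optimal throughout the schedule. With $\ell_0=\E\int_0^\tau e^{-rt}\de t$, this gives
\begin{equation}\label{eq:U0}
rU_0\ell_0=u\,\E\int_0^\tau e^{-rt}\alpha(p_t)\de t-c\ell_0+J\,\E\big[e^{-r\tau}(1-e^{-\tau})\big].
\end{equation}
Eliminating $U_0$ with \eqref{eq:U1D} yields \eqref{eq:rec}. This is class $(iv)$.

\paragraph{Step 6: sufficiency.} Take a listed outcome, with $V_0\in\{0,w(z)\}$ as specified and $V_1=M(V_0)$. In class $(i)$, set $U_0=0$ and let $U_1$ solve \eqref{eq:U1}. In classes $(ii)$ and $(iii)$, set $U_0=0$ and $U_1=cj$. In class $(iv)$, define $U_0$ by \eqref{eq:U1D} and set $U_1=U_0+cj$.

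The prescribed paths are disjoint and strictly monotone, except that $0$ is a rest point in classes $(i)$--$(iii)$. To each reputation that is reached with positive probability, assign the prescribed effort and the conditional law of the remaining waiting time. The other reputations are treated as follows.
\begin{itemize}
\item In class $(i)$, effort is zero everywhere. If $m=1$, the principal inspects at the earliest optimal time from each $p<\bx$. Since $D\le J\le c$, zero effort is optimal. Otherwise no reputations remain.
\item In class $(ii)$, $x^*$ is a rest point with hazard rate $\sigma$, where both players are indifferent. Below $x^*$, effort is zero, and the principal inspects at once if $\Phi(p)\ge0$ and never if $\Phi(p)<0$. This is optimal for her: $\be(p)\ge p$ in the first region, and waiting yields at most zero once the second is reached. Effort is irrelevant to the agent in the first region, and $D=0$ in the second.
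\item In class $(iii)$, no reputations remain.
\item In class $(iv)$, the remaining reputations, together with any reputation that is inspected for certain, form an interval $[\xi,x^*]$ with $\xi\in\{z,z',x^*\}$. On it, set $\eta(p)=p$ and let the principal inspect at once. This is optimal for her because $\be(p)\ge p$ on $[z,x^*]$, and effort is irrelevant to the agent.
\end{itemize}
This defines a Markov profile. It remains to check optimality along the two paths. By the Markov property, that also covers every reputation reached on them with positive probability.

On the path from $1$, $\Pi=\Pi^0\le M(V_0)$ until $\bx$ is reached, with equality there. While the players mix, $\Pi$ is constant. After the lottery in class $(iii)$, $\Pi(t)-\Pi(\infty)=e^{-rt}(\Phi-N)(p_t)$, which is zero at $\hat x$ and negative below it. In class $(i)$, $\Pi=\Pi^0$ throughout and Proposition \ref{pr:top}(b) applies.

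On the path from $0$ in class $(iv)$, the definition of $Z$ gives $\Pi\le w(z)$ until $z$ is reached, with equality there. Afterwards $\Pi$ is constant during mixing, lower during the pause, back at $w(z)$ at $z'$, and nonincreasing at a rest point. Effort $\be$ is feasible in each mixing spell, since $z'$ lies beyond the region where $\be>1$. In classes $(i)$--$(iii)$, $\Pi(t)=-ke^{-rt}$ on the path from $0$, so never inspecting is optimal. Thus \eqref{eq:V} holds, with the postulated $V_0$ and $V_1$.

For the agent, $D=c$ solves $\dot D=(1+r+\sigma)D-\sigma J$. So $D=c$ on any mixing spell that is infinite or ends with $D=c$. The latter holds in class $(iii)$ because the lottery has probability $1/j$, and before a pause because $d=1$. We have $D<c$ during blind trust and after abandonment, and $D\le c$ in class $(i)$ by \eqref{eq:noeffort}. We have $D\ge c$ before $z$ by \eqref{eq:IC}, and during a pause because $d\ge1$. So the prescribed effort is optimal. Finally, the equations in the theorem are equivalent to \eqref{eq:U1} and \eqref{eq:U0}. Hence \eqref{eq:U} holds, with the postulated $U_0$ and $U_1$. \qed

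\subsection{Proof of Theorem \ref{thm:count}}

\paragraph{A rule of signs.} Let $\mu$ be a signed measure on $[0,\infty)$ consisting of an atom at $0$, possibly of mass zero, and a density of polynomial growth that is nonzero almost everywhere. Suppose $[0,\infty)$ splits into $n+1$ consecutive intervals on which $\mu$ has alternating signs. The first interval may be $\{0\}$. Then $f(\sigma)=\int e^{-\sigma t}\mu(\de t)$ has at most $n$ positive zeros. This is clear for $n=0$. Otherwise, let $t_1$ be the first dividing point. The derivative of $e^{\sigma t_1}f(\sigma)$ is $e^{\sigma t_1}$ times the transform of $(t_1-t)\mu(\de t)$, which has one sign change fewer. Rolle's theorem completes the induction.

\paragraph{Parts $(i)$ and $(ii)$.} Let $f(\sigma)$ be the right side of \eqref{eq:aband} minus the left side. With $W=\infty$, the equation $f=0$ is the breakdown condition $u=c\Psi(j)$. Since $j=1+(1+r)/\sigma$ and $1-1/j=(1+r)/(1+r+\sigma)$,
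\[
f(\sigma)=(u-u_P)\frac{1-y}{r}+\int_0^\infty e^{-\sigma t}\big[uy\psi(t)-(1+r)c\big]\de t,
\]
where
\[
\psi(t)=\begin{cases}e^{-rt}&\text{if }t<W,\\ (1+r)\kappa(\hat x)\,e^{-rW-(1+r)(t-W)}&\text{if }t>W.\end{cases}
\]
As $\sigma\to0$, $f\to-\infty$. As $\sigma\to\infty$, $f\to(u-u_P)(1-y)/r$. So there is a root whenever $u>u_P$.

The function $\psi$ is strictly decreasing on each side of $W$. If $u>u_P$, the signs are at worst $(+,-,+,-)$, so there are at most three roots. If $u\le u_P$, the density is negative on $(0,W)$ by \eqref{eq:uP}. The signs are then at worst $(-,+,-)$, so there are at most two roots in addition to the periodic outcome. If $W=\infty$ or $(1+r)\kappa(\hat x)\le1$, then $\psi$ is decreasing on $(0,\infty)$. In that case there is exactly one root if $u>u_P$ and none otherwise.

With Theorem \ref{thm:main}, this proves the counts. It also proves existence, since never inspecting is an equilibrium outcome for $k\ge k_N$. The argument for $W=\infty$ applies to any $\bx\in(0,1)$. It shows that the continuous function $\Psi$ takes each value above $r(1-\bx y)/(1-y)$ exactly once, and takes no other value. As $\Psi(j)\to\infty$ for $j\to\infty$, it is strictly increasing.

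To obtain three outcomes, take $\pd=e^{-4}$ and $k=k_N$, and let $r\to0$. By \eqref{eq:xN}, $\bx=x_N\to1/5$. So $u_Py\kappa(\bx)/c\to\frac45(4-\ln5)/\ln5>1$. Fix $r$ such that this ratio exceeds one. Now set $u=u_P$ and let $k\uparrow k_N$. By Proposition \ref{pr:top}, $\bx$ and $\hat x$ tend to $x_N$, so $W\to0$. For fixed $j$, $f$ tends to $(j-1)[u_Py\kappa(x_N)/j-c]$, which is positive for $j$ near $1$. So for $k$ near $k_N$, $f$ is positive somewhere. It is negative for small $\sigma$. It is also negative for large $\sigma$, since $\sigma f(\sigma)\to u_Py-(1+r)c<0$. Hence there are two abandonment outcomes besides the periodic one.

\paragraph{Part $(iii)$.} Equation \eqref{eq:rec} assigns one value of $u$ to each schedule. For $m=1$ it reads
\[
u\big[1-(1-\min\{z,\pd\})^r\big]=c\big[(1-q^r)(\Psi(j)-1)+rjq^rz\big].
\]
The right side is continuous, strictly increasing and unbounded in $j$, and \eqref{eq:IC} reads $j\ge q^{-(1+r)}$. This proves the first claim.

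Starting from any schedule, we can raise $m$ continuously to $1$ with the other parameters fixed. This preserves \eqref{eq:IC} because $d\le j$. We can then raise $j$ to infinity. The assigned value of $u$ varies continuously and tends to infinity, so the assigned values form a half-line.

Finally, $J\,\E[e^{-r\tau}(1-e^{-\tau})]=\E\int_0^\tau e^{-rt}D_t\de t\ge c\ell_0$ for every schedule. So \eqref{eq:rec} implies
\begin{equation}\label{eq:ulow}
u\ge c\Psi(j)>cr(1-\bx y)/(1-y),
\end{equation}
with $\bx$ evaluated at $w(z)\ge0$. By \eqref{eq:top}, $\bx/I(\bx)=[L+r(w-k)]/k$, so $\bx$ is increasing in $w$. The last term in \eqref{eq:ulow} is increasing in $\bx$, as shown in Section \ref{sec:count}. It is therefore at least $u_P$ when $k\le k_N$. \qed

\subsection{Proof of Theorem \ref{thm:regular}}

\paragraph{The root $z_R$.} We have $a(0)=0$ and $a'(z)=(1+r)(1-q^r)/r>0$. So $G$ is continuous, strictly increasing in $z$ and strictly decreasing in $k$, and $G\to-\infty$ as $z\to0$. For small $k$ we have $G(\pd)>0$, because $M\ge N(1)$.

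For $z\le\pd$, equation \eqref{eq:w} reads $w(z)=q^r[z\Delta(w(z))-k]/(1-q^r)$. Replacing $\Delta(w(z))$ by $k/a(z)$ in this expression gives $\tilde w(z)$. Since $\Delta(\cdot)$ is strictly decreasing, $G(z)$ has the sign of $a(z)\Delta(w(z))-k$. Evaluating at $w(z)$, whenever $\Delta>0$,
\begin{equation}\label{eq:sign}
\be(z)-1=\frac{r\,[a(z)\Delta-k]}{(1-q^r)\Delta},\quad\text{which has the sign of }G(z).
\end{equation}
At a root $z_R$ of $G$ we thus have $\Delta>0$, $\be(z_R)=1$ and $w(z_R)=\tilde w(z_R)>0$. By \eqref{eq:dTheta}, $\Theta_{w(z_R)}$ is increasing up to $z_R$, so $z_R\in Z$. Moreover, $w(z_R)>0$ means $\Theta_0(z_R)>0$, that is, $z_RM(0)>k$. This requires $k<k_B$. So $G(\pd)<0$ at $k=k_B$, and the claims about $k_R$ and $z_R$ follow.

\paragraph{Necessity.} Restriction (1) excludes abandonment and all outcomes with $0<m<1$. Consider recovery with a certain inspection at $z$, reached at time $S$. There $D=J>c$, so $\eta(z)=1$ by (3). By (2), effort is right-continuous at $z$, and the path continues upward. So the right derivative of $\Pi$ at $S$ is $\Delta e^{-rS}(1-\be(z))$, and optimality gives $\be(z)\ge1$. By Proposition \ref{pr:Z}, $\be(z)=1$. If $z>\pd$, then $\be>1$ on $(\pd,z)$, so $\Pi$ is strictly decreasing just before $S$, which is impossible. Hence $z\le\pd$, and $z=z_R$ by \eqref{eq:sign}. Theorem \ref{thm:count} gives the conditions on $u$.

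\paragraph{Sufficiency.} The profiles built in Step 6 for breakdown, and for class $(i)$ without a lottery, are regular. For recovery at $z_R$ we use AK's completion. Let $x_0\in[\pd,x^*)$ solve $\be(x_0)=1$. Effort is $1$ on $[0,x_0]$, $\be$ on $[x_0,\bx]$, and $0$ above $\bx$. The principal inspects at once on $[z_R,x_0]$, at rate $\sigma$ on $(x_0,\bx]$, and nowhere else. Along the path from $0$, $\Pi$ increases up to $z_R$, decreases up to $x_0$, and is constant afterwards. We have $D\ge c$ on $[0,z_R]$, $D=J$ on $[z_R,x_0]$, and $D=c$ on $(x_0,\bx]$. So this is a regular equilibrium.

The last claim of the theorem follows from the list, because $k_R<k_B$. \qed

\paragraph{Proof of Remark \ref{rem:cont}.} Let $k_R<k<k_B$ and evaluate at $w(\pd)$. Since $k<k_B$, we have $w(\pd)>0$. Hence $\pd\in Z^0$ and $\be(\pd)>\pd$. Since $k>k_R$, \eqref{eq:sign} gives $\be(\pd)<1$, so $\be<1$ everywhere. By \eqref{eq:dTheta}, $\pd\in Z$, and case (a) of the definition of a schedule applies. For $m<1$ close to $1$, choose $j$ so that \eqref{eq:IC} binds. The value that \eqref{eq:rec} assigns to this schedule is close to $u_R(\pd)$, hence below $u$. By \eqref{eq:ulow}, it tends to infinity with $j$. So for each such $m$, some $j$ solves \eqref{eq:rec}. \qed

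\end{document}
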